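\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{$O(\log g)$ Steiner Point Removal in Genus-$g$ Graphs,\\ and Beyond Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Steiner point removal (SPR) problem, a weighted graph must be replaced by a minor on $k$ given terminals that approximates all terminal distances. Distortion $O(\log k)$ is known in general, and $2^{O(r\log r)}$ is known for $K_r$-minor-free graphs. We prove one theorem that contains both bounds. If deleting a vertex set $Z$ leaves a $K_r$-minor-free graph, then distortion $2^{O(r\log r)}\cdot\log\lambda$ is achievable, where $\lambda$ is a local packing number of $Z$. The logarithmic dependence on $\lambda$ is optimal.

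For graphs of genus $g$ this gives distortion $O(\log g)$, improving on $2^{O(\sqrt g\log g)}$ and coming within a square of the lower bound. It also gives $O(\log t)$ for graphs that are $t$ vertices or $t$ crossings away from planar, and $O(d)$ for graphs of doubling dimension $d$. The proof protects a locally sparse family of short paths, and then reshapes the resulting partition so that every cluster can still reach a nearby terminal.
\end{abstract}

\section{Introduction}

An instance of Steiner point removal is a connected graph $G=(V,E,w)$ with positive weights and a set $V'\subseteq V$ of $k$ terminals. An \emph{$\alpha$-SPR solution} is a weighted minor $G'=(V',E',w')$ of $G$, with each terminal lying in its own branch set, such that
\[
d_G(u,v)\le d_{G'}(u,v)\le\alpha\cdot d_G(u,v)\qquad\text{for all }u,v\in V'.
\]
The number $\alpha$ is the \emph{distortion}. Since $G'$ is a minor, it inherits the topology of $G$. For instance, it embeds in every surface in which $G$ embeds.

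One line of work sought constant distortion in structured graphs. Gupta~\cite{Gupta} obtained it for trees, Basu and Gupta~\cite{BG} for outerplanar graphs, and Hershkowitz and Li~\cite{HL} for series-parallel graphs. Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCLMST} then answered the main question raised in~\cite{HL}, proving that $K_r$-minor-free graphs have distortion $2^{O(r\log r)}$. A second line concerns arbitrary graphs, where the published bounds are $O(\log k)$~\cite{Filtser} and $\Omega(\sqrt{\log k})$~\cite{CT,CCCZ}.

These two lines do not meet. The lower bound only forces the distortion to grow like the square root of the logarithm of a structural parameter such as the genus. The upper bound of~\cite{CCLMST} grows faster than any polynomial in it. Moreover, the reductions behind the $k$-independent bounds~\cite{Scattering,CCLMST} need good partitions of \emph{all induced subgraphs}, so they do not apply under a metric hypothesis such as bounded doubling dimension.

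\subsection{Our Contributions}

We allow $G$ to contain an exceptional set $Z$ on which its topology is arbitrary. The distortion depends only on how crowded $Z$ is, measured at the scale of the distance to the terminals. Throughout, $A$ is an absolute constant, fixed in Section~\ref{sec:notation}.

\begin{definition}[Local Packing Number]\label{dfn:packing}
The local packing number of $Z\subseteq V$ is the least integer $\lambda\ge2$ with the following property. For every $\Delta>0$, we have $|S|\le\lambda$ whenever $S\subseteq Z$ satisfies
\[
\Delta\le d_G(z,V')\le2\Delta\quad\text{and}\quad \Delta/2<d_G(z,z')\le A\Delta
\qquad\text{for all distinct }z,z'\in S.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $r\ge4$. Suppose that $G-Z$ is $K_r$-minor-free and that $Z$ has local packing number $\lambda$. Then $G$ has an SPR solution of distortion $2^{O(r\log r)}\cdot\log\lambda$.
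\end{theorem}

The set $Z$ may be arbitrarily large, and $G$ need not exclude any fixed minor.

\begin{corollary}\label{cor:main}
For every terminal set, and for $g,t\ge2$ and $d\ge1$, the following distortions are achievable.
\begin{enumerate}
\item $O(\log g)$, if $G$ has genus $g$.
\item $O_r(\log t)$, if deleting the vertices of $t$ shortest paths makes $G$ $K_r$-minor-free. In particular $O(\log t)$, if $G$ has crossing number $t$ or becomes planar after deleting $t$ vertices.
\item $O_r(d)$, if $G-Z$ is $K_r$-minor-free and $(Z,d_G)$ has doubling dimension $d$. In particular $O(d)$, if the metric of $G$ has doubling dimension $d$.
\end{enumerate}
\end{corollary}

\begin{center}
\begin{tabular}{lll}
\toprule
Hypothesis on $G$ & $k$-independent bound from~\cite{CCLMST} & This paper\\
\midrule
genus $g$ & $2^{O(\sqrt g\log g)}$ & $O(\log g)$\\
planar after deleting $t$ vertices & $2^{O(t\log t)}$ & $O(\log t)$\\
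doubling dimension $d$ & does not apply & $O(d)$\\
\bottomrule
\end{tabular}
\end{center}

Taking $Z=\emptyset$ in Theorem~\ref{thm:main} gives the bound of~\cite{CCLMST}, whose partition theorem we use as a black box. Applying part~2 to the union of $\binom k2$ shortest paths between the terminals gives the $O(\log k)$ bound of~\cite{Filtser}. Theorem~\ref{thm:main} is tight in $\lambda$.

\begin{theorem}\label{thm:lower}
There are instances with arbitrarily large $\lambda$ in which $G-Z$ has no edges, $Z$ has local packing number at most $\lambda$, and every SPR solution has distortion $\Omega(\log\lambda)$.
\end{theorem}

The instances of~\cite{CCCZ} have $O(k)$ vertices and edges. They therefore give the lower bounds $\Omega(\sqrt{\log g})$, $\Omega(\sqrt{\log t})$ and $\Omega(\sqrt d)$ for the three rows of the table. We do not close these quadratic gaps, nor the gap for general graphs, and we do not obtain $O(\log r)$ for all $K_r$-minor-free graphs. Our statements are existential and our absolute constants are large.

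\section{Related Work}

\subsection{SPR and Related Problems}

The $O(\log k)$ bound for general graphs followed bounds of $O(\log^5k)$ by Kamma, Krauthgamer and Nguyen~\cite{KKN} and $O(\log^2k)$ by Cheung~\cite{Cheung}. Filtser~\cite{Scattering} reduced SPR to scattering partitions. He constructed such partitions for doubling graphs, and noted that this does not yield an SPR bound for them.

For \emph{distributions} over minors, Englert et al.~\cite{EGKRTT} bounded the expected distortion in terms of the decomposability of $G$. Genus-$g$ graphs are $O(\log g)$-decomposable~\cite{LS}, so a nearly logarithmic bound in $g$ was known in expectation. Our bound holds for one minor and all pairs at once. The closest result in spirit is Sidiropoulos's $O(\log g)$ stochastic planarization~\cite{Sid}, which also treats $O(g)$ shortest paths separately from a planar remainder.

\subsection{Sources of the Techniques}

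Building clusters in rounds, by increasing distance from the terminals, comes from~\cite{Scattering}. Skipping from the first to the last visit of a path to a cluster is the detour argument of~\cite{KKN,Cheung,Filtser}. Exponential shifts are due to Miller, Peng and Xu~\cite{MPX}. Our tail bound for them is a counting argument in the style of Clarkson and Shor~\cite{CS}. The local lemma was used to localize random partitions of doubling metrics by Gupta, Krauthgamer and Lee~\cite{GKL}. The edge lengths of Section~\ref{sec:notation} are a discrete form of the quasihyperbolic metric~\cite{GP}. The instance for Theorem~\ref{thm:lower} is that of Chen and Tan~\cite{CT} with different parameters, and its analysis follows~\cite{CCCZ}.

\section{Preliminaries}

The \emph{strong diameter} of a vertex set is the diameter of the subgraph that it induces. Two disjoint sets are \emph{adjacent} if an edge joins them. The \emph{cluster graph} of a partition has the parts as vertices, joined when adjacent. We use three known results.

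\begin{theorem}[{\cite[Theorem 1.2]{CCLMST}}]\label{thm:shortcut}
For each $r$ there is $\tau=2^{O(r\log r)}$ such that every connected weighted $K_r$-minor-free graph $H$ has a partition into clusters of strong diameter at most $1$ with the following property. For all $u,v$, the cluster graph has a path with at most $\tau\lceil d_H(u,v)\rceil$ edges from the cluster of $u$ to the cluster of $v$, all of whose clusters meet a shortest $u$--$v$ path of $H$.
\end{theorem}

This is their theorem with $\eps=1/\mathrm{diam}(H)$. If $\mathrm{diam}(H)\le1$, a single cluster suffices.

\begin{lemma}[Lov\'asz local lemma~\cite{AS}]\label{lem:LLL}
Consider finitely many events determined by independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $N-1$ others. If $epN\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{lemma}[{\cite{Eppstein}; see \cite[Lemma 3]{KKS}}]\label{lem:genus}
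A connected weighted graph of genus $g$ has $O(g)$ shortest paths whose vertices can be deleted to leave a planar graph.
\end{lemma}

\section{Intuition and Overview of Techniques}

We measure length near a vertex in units of its distance to the terminals. In these units we want a partition into connected clusters of constant diameter with two properties.
\begin{itemize}
\item \emph{Shortcuts.} Vertices at constant distance are $O_r(\log\lambda)$ clusters apart.
\item \emph{Descent.} From any vertex, $O_r(1)$ clusters suffice to halve the distance to the terminals.
\end{itemize}
Descent lets us contract each cluster into a nearby terminal, and shortcuts then bound the distortion. The constant in the descent property must not depend on $\lambda$, because it multiplies the number of hops.

\subsection{Cells}

Theorem~\ref{thm:shortcut} provides both properties away from $Z$. Near $Z$ we choose a net of \emph{hubs} and a family of short paths that connects them. Only $\lambda^{O(1)}$ of these paths pass near any point. We build \emph{cells} outward from the terminals using exponential shifts, and the local lemma lets each chosen path be traversed through $O(\log\lambda)$ cells. A path is affected in a constant number of rounds, and in each round its number of pieces grows by a constant factor plus $O(\log\lambda)$. This is what keeps the bound linear in $\log\lambda$.

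\subsection{Districts}

A vertex of $Z$ need not lie on a chosen path, so it must also be connected to a cell that such a path uses. The connecting paths may cut the descending paths many times. We repair this by regrouping the graph into \emph{districts}, each of which can descend, and each of which contains a used cell if it meets $Z$. The diameter of a district is an absolute constant, whichever paths were chosen. Hence we may choose the paths to be much longer than the districts, with no circularity.

Finally we keep the districts that meet $Z$ and repartition the rest of the graph by Theorem~\ref{thm:shortcut}. A discarded district has small strong diameter, so it can still be crossed in $O_r(1)$ hops.

\section{Notation and Conventions}\label{sec:notation}

\textbf{Constants.} Let
\[
B=500,\quad D=B+3,\quad R=2(B+D)+2,\quad R^*=R+2D+8,\quad A=8R^*e^{2R^*}.
\]
From now on $O(\cdot)$ hides only absolute constants. We assume $k\ge2$ and scale $G$ so that every edge has weight at least $2e^{R^*}$. Scaling does not change $\lambda$.

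\textbf{Subdivision.} Let $h(v)=1+d_G(v,V')$, and call $y(v)=\ln h(v)$ the \emph{level} of $v$. Along an edge, the distance to the terminals first increases and then decreases, at unit rate. Subdivide each edge at the point where it peaks, if that point is interior. Every edge $uv$ now has $w(uv)=|h(u)-h(v)|$. Subdivide further until $|y(u)-y(v)|\le1$ on every edge, and call the result $\Gamma$. The set $Z$ is unchanged and $\Gamma-Z$ is $K_r$-minor-free.

It suffices to partition $\Gamma$ into connected parts with one terminal each and to work with the resulting minor. Indeed, the interior vertices of a subdivided edge can belong only to the parts of its two ends. Restricting the parts to $V$ therefore preserves their connectivity and their adjacencies.

\textbf{Lengths.} The \emph{length} of an edge of $\Gamma$ is $\ell(uv)=|y(u)-y(v)|\le1$. Distances and diameters refer to $\ell$ unless we write $d_G$ or speak of weight, and $d$ denotes the $\ell$-metric of $\Gamma$. The function $y$ is $1$-Lipschitz. If $h(u)\le h(v)$, then $h(u)\ell(uv)\le w(uv)\le h(v)\ell(uv)$. Thus a path $P$ that starts at $x$ and has $\ell(P)\le b$ satisfies
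\begin{equation}\label{eq:compare}
e^{-b}h(x)\,\ell(P)\le w(P)\le e^{b}h(x)\,\ell(P).
\end{equation}
Distinct terminals are at distance more than $2R^*$. This is because a path between them traverses a whole original edge, and so reaches level more than $R^*$.

\textbf{Descending paths.} For each non-terminal fix a neighbor of smaller level. Following these pointers gives its \emph{descending path}, which ends at a terminal. The length of any part of this path equals the drop in level along that part.

\section{Scattering Cells}

In this section we prove the following.

\begin{lemma}[Cells]\label{lem:cells}
Let $N\ge2$, and let $\mcQ$ be a family of paths in $\Gamma$, each of length at most $D$. Suppose that each member is within distance $8$ of at most $N$ members, itself included. Then $\Gamma$ can be partitioned into connected \emph{cells}, each having a \emph{round} $j\in\{0,1,2,\dots\}$, so that the following hold.
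\begin{enumerate}
\item The cells of round $0$ are the single terminals.
\item A cell of round $j\ge1$ contains a vertex, its \emph{port}, that has a neighbor in a cell of smaller round. Every vertex of the cell is joined to the port by a path of length at most $4$ inside the cell.
\item The vertices of a cell of round $j$ have levels in $(j-1,j+3]$.
\item Every $Q\in\mcQ$ has a \emph{chain}: a sequence of $O(\log N)$ cells that all meet $Q$, in which consecutive cells are equal or adjacent, the first contains the first vertex of $Q$, and the last contains the last vertex of $Q$.
\end{enumerate}
\end{lemma}

\subsection{Counting Contenders}

We need a tail bound on the number of centers that nearly win at one of several points. The offsets below are arbitrary. This matters because the points will lie on separate pieces of a path.

\begin{lemma}\label{lem:contenders}
Let $C$ be a finite set, and let $(\delta_c)_{c\in C}$ be independent exponential variables of rate $\beta$. Let $\eta>0$ satisfy $\beta\eta\le\ln(3/2)$. Fix offsets $g_{c,i}\in\mathbb R\cup\{\infty\}$ for $c\in C$ and $1\le i\le M$, with at least one finite offset for each $i$. Call $c$ a \emph{contender} if for some $i$
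\[
\delta_c-g_{c,i}\ \ge\ \max_{c'\in C}(\delta_{c'}-g_{c',i})-\eta .
\]
Then there are more than $2M+t$ contenders with probability at most $2^{-t}$.
\end{lemma}

\begin{proof}
Ties have probability zero and we ignore them. Call $c$ a \emph{winner} if it attains the maximum for some $i$. There are at most $M$ winners. Let $X$ be the number of contenders that are not winners.

For $I\subseteq C$ put $u_i=\max_{c\in I}(\delta_c-g_{c,i})$. Say that $(\delta_c)_{c\in I}$ is \emph{valid} if every $u_i$ is finite and each member of $I$ attains some $u_i$. For $c\notin I$ put $a_c=\min_i(u_i+g_{c,i})$, which depends only on the variables indexed by $I$. The set of winners equals $I$ exactly when these variables are valid and $\delta_c<a_c$ for every $c\notin I$. In that case $c\notin I$ is a contender exactly when $\delta_c\ge a_c-\eta$.

For an exponential variable $\delta$ of rate $\beta$ and any $a$, we have $\Pr[\delta\ge a-\eta]\le\frac32\Pr[\delta\ge a]$. Therefore
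\begin{align*}
\mathbb E[2^X]
&=\sum_I\mathbb E\Big[\mathbf 1_{\rm valid}\prod_{c\notin I}\big(\Pr[\delta<a_c]+\Pr[a_c-\eta\le\delta<a_c]\big)\Big]\\
&\le\sum_I\mathbb E\Big[\mathbf 1_{\rm valid}\prod_{c\notin I}\big(\tfrac12+\tfrac12\Pr[\delta<a_c]\big)\Big],
\end{align*}
where the outer expectations are over $(\delta_c)_{c\in I}$ and only sets with $|I|\le M$ contribute.

Now consider a second experiment, in which each $c$ is also deleted independently with probability $1/2$. Let $E_I$ be the event that all members of $I$ survive, their variables are valid, and every other $c$ is deleted or has $\delta_c<a_c$. The last summand above is $2^{|I|}\Pr[E_I]$. On $E_I$ the set of winners among the survivors is $I$, so these events are disjoint. Hence $\mathbb E[2^X]\le2^M$, and Markov's inequality gives $\Pr[X>M+t]\le2^{-t}$.
\end{proof}

\subsection{Constructing the Cells}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
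Let $m=\max(\lceil\ln N\rceil,m_0)$, where $m_0$ is an absolute constant chosen below. Put $\beta=4m$ and $\eps=1/(20m)$. Round $0$ creates the terminal cells. We maintain that every vertex of level at most $j$ is assigned to a cell by the end of round $j$.

We also maintain a partition of each $Q\in\mcQ$ into consecutive subpaths, called \emph{intervals}. Each interval is either \emph{live}, meaning that all its vertices are unassigned, or \emph{bridged}, meaning that its two end vertices lie in one cell. After round $0$ at most three intervals are needed, since $Q$ contains at most one terminal. We will keep the number of intervals of $Q$ below $Km-20Dm$, for an absolute constant $K$ that does not depend on $m_0$.

\textbf{Centers.} Consider round $j\ge1$. Let $H$ be the subgraph induced by the unassigned vertices, and let $L$ be the set of its vertices of level at most $j$. All vertices of $H$ have level more than $j-1$. Call a vertex of $L$ a \emph{candidate} if it has an assigned neighbor. The descending path of any $v\in L$ reaches a candidate within length $1$, without leaving $L$.

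Split each live interval greedily into vertex-disjoint \emph{segments} of length at most $\eps$. If $Q$ has $n_Q$ intervals, then it has
\[
M_Q\le n_Q+D/\eps=n_Q+20Dm\le Km
\]
segments. Fix a representative vertex in each segment. For every segment that meets $L$, choose a candidate within $H$-distance $1$ of that segment. Call the chosen candidates \emph{centers}.

\textbf{Shifts.} Give each center $c$ an independent exponential shift $\delta_c$ of rate $\beta$. For $Q\in\mcQ$, let $C_Q$ be the set of centers within $H$-distance $4$ of a representative of $Q$. Each such center was chosen for a path within distance $5$ of $Q$, so $|C_Q|\le NKm$.

Define the contenders of $Q$ as in Lemma~\ref{lem:contenders}, with $C=C_Q$ and $\eta=2\eps$. The offsets are the $H$-distances to the representatives of $Q$, and we omit any representative all of whose offsets are infinite. Note that $\beta\eta=0.4<\ln(3/2)$. Call $Q$ \emph{bad} if it has more than $2M_Q+4m$ contenders, or if some center of $C_Q$ has shift more than $1$. This has probability at most
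\[
p=2^{-4m}+NKm\,e^{-4m}.
\]
Two such events share a variable only if their paths are within distance $8$. Since $N\le e^m$, we have $epN\le1$ when $m_0$ is large enough in terms of $K$. By Lemma~\ref{lem:LLL} we may fix shifts for which no path is bad and no ties occur. Every center belongs to some $C_Q$, so all shifts lie in $[0,1]$.

\textbf{Cells.} A vertex $v$ of $H$ is \emph{captured} if $\max_c(\delta_c-d_H(c,v))\ge-2$, and it then joins the cell of the maximizing center. If $v$ joins $c$, then $d_H(c,v)\le3$, and every vertex of a shortest $c$--$v$ path in $H$ also joins $c$. We take $c$ as the port of this cell.

Each uncaptured vertex of $L$ follows its descending path. If the path meets a captured vertex before leaving $H$, the vertex joins the cell of the first such vertex. Otherwise it joins a new cell whose port is the last vertex of the path before it leaves $H$. Now all of $L$ is assigned, and the cells of round $j$ satisfy properties~2 and~3.

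\textbf{Few new cells meet the live intervals of $Q$.} A segment that meets $L$ lies within $H$-distance $1+\eps\le2$ of a center, so all its vertices are captured. Hence every vertex of a live interval that is assigned in this round is captured.

Suppose that such a vertex $v$ of $Q$ joins $c$, and let $x$ be the representative of its segment. Then $d_H(c,x)\le3+\eps$, so $c\in C_Q$. For every center $c'$,
\[
\delta_c-d_H(c,x)\ \ge\ \delta_c-d_H(c,v)-\eps\ \ge\ \delta_{c'}-d_H(c',v)-\eps\ \ge\ \delta_{c'}-d_H(c',x)-2\eps .
\]
So $c$ is a contender of $Q$. Thus at most $2M_Q+4m$ new cells meet the live intervals of $Q$.

\textbf{Updating the intervals.} Process these cells one at a time. If a cell $X$ still meets a live interval of $Q$, let $x$ and $x'$ be the first and last vertices of $Q$ that lie both in $X$ and in a live interval. Make the subpath from $x$ to $x'$ a single bridged interval, and shorten the live intervals containing $x$ and $x'$ accordingly. This adds at most two intervals, and afterwards $X$ meets no live interval.

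The round therefore changes $n_Q$ to at most
\[
n_Q+2(2M_Q+4m)\le5n_Q+(80D+8)m .
\]
The intervals of $Q$ change only in rounds that assign a vertex of $Q$. The levels on $Q$ differ by at most $D$, so by property~3 there are at most $D+5$ such rounds. This gives the required bound on $n_Q$, with $K$ depending only on $D$.

Eventually all vertices are assigned and all intervals are bridged. The cells containing the ends of the intervals of $Q$, taken in order, form a chain of at most $Km=O(\log N)$ cells.
\end{proof}

\section{Districts}

We now attach the vertices near a given collection of cells to those cells, without losing descent. The constant $B$ below does not depend on $\mcQ$ or on $N$.

\begin{lemma}[Districts]\label{lem:districts}
Take a partition into cells with properties 1--3 of Lemma~\ref{lem:cells}, and call some of its cells \emph{atoms}. Suppose that every vertex of $Z$ is within distance $1$ of an atom. Then $\Gamma$ can be partitioned into \emph{districts}, each having a \emph{class} $j\in\{0,1,2,\dots\}$, so that the following hold.
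\begin{enumerate}
\item Each district has strong diameter at most $B$, and each atom lies within one district.
\item Each district that meets $Z$ contains an atom.
\item Each district contains a terminal or is adjacent to a district of smaller class.
\item Each vertex $v$ in a district of class $j$ has $|y(v)-j|\le15$.
\end{enumerate}
\end{lemma}

\begin{proof}
Contract each atom to a single node. Give length $1$ to every edge incident to an atom, and keep the other lengths. Call the resulting graph $\hat\Gamma$, and call its vertices \emph{nodes}. Each node inherits the round of its cell. Every vertex of $Z$ gives a node within distance $2$ of an atom in $\hat\Gamma$.

\textbf{Classes.} Assign each node within distance $2$ of an atom to its nearest atom, breaking ties by a fixed order on the atoms. The nodes assigned to an atom form its \emph{block}. Each of them is joined to the atom inside the block by a path of length at most $2$. Every remaining node is a block by itself.

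The \emph{class} of a node is the smallest round occurring in its block, so it is at most the node's own round. Cells have strong diameter at most $8$, so a block has diameter at most $12$ in $\Gamma$. Hence every vertex of class $j$ has level within $15$ of $j$. Let $\hat\Gamma_j$ be the subgraph induced by the nodes of class $j$. Call one of its nodes an \emph{exit} if it is a terminal or has a neighbor of smaller class.

We claim that every node of $\hat\Gamma_j$ is within distance $8$ of an exit in $\hat\Gamma_j$. First walk inside its block, for length at most $4$, to a node $x$ of round $j$. If $j=0$, then $x$ is a terminal. If $j\ge1$ and $x$ is an atom, then $x$ has a neighbor of smaller round, and so is an exit. Otherwise the cell of $x$ is not contracted. Walk inside it to its port, for length at most $4$, and then step to a node of smaller round. All nodes of this last walk have class at most $j$, and the final one has class less than $j$. The node just before the first one of class less than $j$ is an exit. This proves the claim.

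\textbf{Partitioning one class.} For each atom in $\hat\Gamma_j$, fix a path in $\hat\Gamma_j$ of length at most $8$ from it to an exit. Choose a maximal family of node-disjoint paths among these, and call them \emph{seeds}. Every fixed path meets a seed. Hence every node in the block of an atom of class $j$ is within distance $10$ of a seed in $\hat\Gamma_j$.

Each seed starts a district. Every node within distance $10$ of a seed in $\hat\Gamma_j$ joins its nearest seed, with ties broken by a fixed order. Next fix a shortest-path forest in $\hat\Gamma_j$ rooted at the exits, and let each remaining node follow its path in this forest. If the path meets a node that has joined a seed, the node joins the district of the first such node. Otherwise it joins a new district belonging to the exit at which the path ends.

Every district is connected and contains an exit, which gives property~3. Every vertex of $Z$ lies in the block of an atom, hence in the district of a seed, and that district contains an atom. This gives property~2. Property~4 was shown above.

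Finally, each district has strong diameter at most $8+2\cdot18=44$ in $\hat\Gamma$. A path of length at most $44$ in $\hat\Gamma$ visits at most $45$ atoms. After expanding the atoms, the strong diameter in $\Gamma$ is at most $44+45\cdot8\le B$.
\end{proof}

\section{Steiner Point Removal via Cells and Districts}

\subsection{Hubs and Protected Paths}

Every non-terminal $z\in Z$ is an original vertex, so $d_G(z,V')\ge1$. For $i\ge0$ let
\[
Z_i=\{z\in Z:2^i\le d_G(z,V')<2^{i+1}\}.
\]
Choose a maximal subset of $Z_i$ whose pairwise $d_G$-distances exceed $2^{i-1}$. The \emph{hubs} are the chosen vertices for all $i$, together with the terminals in $Z$.

\begin{lemma}\label{lem:hubs}
Every vertex of $Z$ is within distance $1$ of a hub. Every ball of radius $R^*$ contains $O(\lambda)$ hubs.
\end{lemma}

\begin{proof}
A vertex of $Z_i$ is joined to a hub by a path of weight at most $2^{i-1}$. On this path $h\ge2^{i-1}$, so its length is at most $1$.

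A ball of radius $R^*$ contains at most one terminal. Vertices of $Z_i$ have $2^i\le h\le2^{i+2}$, and levels in the ball differ by at most $2R^*$, so the ball meets $O(1)$ of the sets $Z_i$. By~\eqref{eq:compare}, two vertices of $Z_i$ in the ball have $d_G$-distance at most $2R^*e^{2R^*}2^{i+2}=A2^i$. Definition~\ref{dfn:packing} with $\Delta=2^i$ shows that the ball contains at most $\lambda$ hubs of $Z_i$.
\end{proof}

For every two hubs at distance at most $R$, fix a shortest path between them and call it a \emph{link}. Edges have length at most $1$, so we can cut each link into at most $R+1$ consecutive subpaths of length at most $2$ that share their endpoints. Call these endpoints, and all hubs, \emph{marks}. For every hub $a$ and every mark $p$ with $d(a,p)\le D$, put a shortest path from $a$ to $p$ into $\mcQ$. This includes the one-vertex path at each hub.

A member of $\mcQ$ is specified by its starting hub, the two ends of a link, and one of $O(1)$ positions on that link. If it is within distance $8$ of a fixed $Q\in\mcQ$, then all these hubs are within distance $R+2D+8=R^*$ of the start of $Q$. By Lemma~\ref{lem:hubs}, we may apply Lemma~\ref{lem:cells} with $N=O(\lambda^3)$. The chains then have $O(\log\lambda)$ cells.

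Let the atoms be the cells that occur in chains. Every hub lies in an atom, so Lemma~\ref{lem:districts} applies. Call a district, and each of its vertices, \emph{kept} if the district meets $Z$. Let $U$ be the union of the other districts. The graph $\Gamma[U]$ is $K_r$-minor-free, and we apply Theorem~\ref{thm:shortcut} to each of its components, with lengths $\ell$.

The \emph{clusters} are the resulting parts of $U$ together with the kept districts. They are connected and have strong diameter at most $B$. In particular, each contains at most one terminal.

\subsection{Routes Between Nearby Vertices}

A \emph{route} from $x$ to $x'$ is a walk in the cluster graph from the cluster of $x$ to the cluster of $x'$. Its edges are \emph{hops}. We call a route \emph{local} if all its clusters are within distance $O(1)$ of $x$. In every concatenation below, the pieces start within distance $O(1)$ of one another, so the concatenated route is again local.

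\begin{lemma}\label{lem:basic}
There is a local route from $x$ to $x'$ with $O(\tau)$ hops if $x$ and $x'$ are joined by a path of length at most $B$ inside $U$, or if they lie in the same district.
\end{lemma}

\begin{proof}
The first case is Theorem~\ref{thm:shortcut}. The clusters of the route meet a shortest $x$--$x'$ path in $\Gamma[U]$, which has length at most $B$. In the second case, a kept district is a single cluster. Any other district lies in $U$ and has strong diameter at most $B$, so the first case applies.
\end{proof}

\begin{lemma}\label{lem:routes}
If $d(x,x')\le2$, then there is a local route from $x$ to $x'$ with $O(\tau\log\lambda)$ hops.
\end{lemma}

\begin{proof}
Call two vertices \emph{joined} if they have a local route with $O(\tau\log\lambda)$ hops. We proceed in three steps.

\emph{Step 1: if $Q\in\mcQ$ starts at the hub $a$, then $a$ is joined to every vertex of every cell in the chain of $Q$.} The chain has $O(\log\lambda)$ cells, all of which meet $Q$. Each is an atom and so lies in one district. We cross each cell by Lemma~\ref{lem:basic}, and pass between consecutive cells by at most one hop. In particular, $a$ is joined to every mark within distance $D$.

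\emph{Step 2: two hubs at distance at most $R$ are joined.} Their link consists of $O(1)$ subpaths of length at most $2$. Consider one of them, with end marks $p$ and $p'$. If it lies in $U$, apply Lemma~\ref{lem:basic}. Otherwise it contains a kept vertex, which is within distance $B$ of $Z$ and so within distance $B+1$ of some hub $b$. Both $p$ and $p'$ are within distance $B+3=D$ of $b$. By Step~1, both are joined to $b$.

\emph{Step 3: $x$ and $x'$ are joined.} Let $P$ be a shortest path between them. If $P$ lies in $U$, apply Lemma~\ref{lem:basic}. Otherwise let $u$ and $u'$ be its first and last kept vertices. The parts of $P$ before $u$ and after $u'$ lie in $U$. Hence $x$ is joined to $u$ and $x'$ is joined to $u'$.

The district of $u$ is a single cluster and contains an atom. This atom belongs to the chain of some $Q\in\mcQ$, which starts at a hub $a$. By Step~1, $u$ is joined to $a$. Since the atom meets $Q$, we have $d(u,a)\le B+D$. In the same way, $u'$ is joined to a hub $a'$ with $d(u',a')\le B+D$. Then $d(a,a')\le2(B+D)+2=R$, and Step~2 joins $a$ to $a'$.
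\end{proof}

\subsection{Contracting the Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a cluster $X$ let $\mu(X)=\max_{v\in X}h(v)$. By~\eqref{eq:compare}, the cluster $X$ has $d_G$-diameter $O(\mu(X))$, and each edge leaving it has weight $O(\mu(X))$. If $X$ is within distance $O(1)$ of a vertex $x$, then $\mu(X)=\Theta(h(x))$.

Give each edge $XY$ of the cluster graph the \emph{cost} $\mu(X)+\mu(Y)$. Assign each cluster $X$ to the terminal $f(X)$ whose cluster is cheapest to reach from $X$, breaking ties by a fixed order. The clusters assigned to a terminal form a connected set that contains it. Contract these sets, and give each resulting edge $st$ the weight $d_G(s,t)$. This defines a minor $G'$ on $V'$, and $d_{G'}\ge d_G$ by the triangle inequality.

\textbf{Every cluster is close to its terminal.} Let $v\in X$ lie in a district of class $j$. By property~3 of Lemma~\ref{lem:districts}, there is a sequence of adjacent districts, of strictly decreasing classes, that starts at this district and ends at one containing a terminal. By Lemma~\ref{lem:basic} and property~4 of Lemma~\ref{lem:districts}, crossing a district of class $i$ and stepping to the next one costs $O(\tau e^i)$. The total cost is
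\[
O\Big(\tau\sum_{i\le j}e^i\Big)=O(\tau e^j)=O(\tau\mu(X)).
\]
So the cheapest route from $X$ to a terminal has cost $O(\tau\mu(X))$, and hence $d_G(v,f(X))=O(\tau\mu(X))$.

If $X$ and $Y$ are adjacent clusters, then $f(X)$ and $f(Y)$ are equal or adjacent in $G'$. Since $\mu(Y)=\Theta(\mu(X))$, we get
\begin{equation}\label{eq:hop}
d_{G'}(f(X),f(Y))=O(\tau\mu(X)).
\end{equation}

\textbf{Distortion.} Let $s$ and $t$ be distinct terminals, and let $P$ be an $s$--$t$ path of minimum weight in $\Gamma$. Cut $P$ into consecutive subpaths $P_1,\dots,P_n$ of length at most $2$, all but the last having length at least $1$. Let $x_i$ be the first vertex of $P_i$.

By Lemma~\ref{lem:routes} and~\eqref{eq:hop}, the terminals assigned to the clusters of the two ends of $P_i$ are at distance $O(\tau^2\log\lambda)\cdot h(x_i)$ in $G'$. For $i<n$, inequality~\eqref{eq:compare} gives $h(x_i)\le e^2w(P_i)$. Also $h(x_n)\le e^2h(t)=e^2\le e^2w(P)$. Summing over $i$,
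\[
d_{G'}(s,t)\le O(\tau^2\log\lambda)\cdot d_G(s,t).
\]
Since $\tau^2=2^{O(r\log r)}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A shortest path of $G$ contains at most $2A+1$ points whose pairwise distances lie in $(\Delta/2,A\Delta]$. A union of $t$ shortest paths therefore has local packing number $O(t)$, which proves the first statement of part~2. A single vertex is a shortest path, and a drawing with $t$ crossings becomes planar after deleting one vertex per crossing. This proves the rest of part~2.

Part~1 follows from part~2 and Lemma~\ref{lem:genus}, with $r=5$. For part~3, the standard packing bound in doubling dimension $d$ gives $\lambda\le2^{O(d\log A)}=2^{O(d)}$. The last statement is the case $Z=V$.
\end{proof}

\section{Future Work}

Two questions remain.
\begin{enumerate}
\item Is distortion $O(\log r)$ achievable in every $K_r$-minor-free graph? Our proof does not cover graphs of large treewidth that are built from many clique-sums. In such a graph, unboundedly many pieces that are far from planar can gather around one separator, so the hubs need not be locally sparse.
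\item Is the true distortion in genus $g$ of order $\sqrt{\log g}$? By Theorem~\ref{thm:lower}, any improvement on $O(\log g)$ must use more than the local packing number. It would presumably have to use detours much longer than the distance to the nearest terminal.
\end{enumerate}

\appendix

\section{The Dependence on the Local Packing Number Is Optimal}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $L\ge3$ be an integer. Let $G_0$ be a connected $3$-regular graph with unit weights and girth more than $L^3$~\cite{ES}. Attach a terminal $t_v$ to each vertex $v$ by an edge of weight $L$, and let $Z=V(G_0)$. Then $G-Z$ has no edges.

Every vertex of $Z$ is at distance $L$ from the terminals, so only $\Delta\le L$ matters in Definition~\ref{dfn:packing}. The local packing number is therefore at most $\lambda:=3\cdot2^{\lceil AL\rceil}$. Suppose for contradiction that a minor $G'$ has distortion $\alpha\le L/5$.

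Every $v\in Z$ lies in a branch set, since otherwise $t_v$ is isolated in $G'$. Suppose that $v$ lies in the branch set of $t_u$, with $u\ne v$. Then $t_u$ is the only neighbor of $t_v$ in $G'$. For a neighbor $v'$ of $v$ in $G_0$, we obtain
\[
d_G(u,v)\le d_{G'}(t_v,t_u)\le d_{G'}(t_v,t_{v'})\le\alpha(2L+1)\le L^2/2 .
\]
By the girth bound, each branch set meets $G_0$ in a possibly empty tree of diameter at most $L^2$.

Call an edge of $G_0$ \emph{cut} if its ends lie in different branch sets. The uncut edges form a forest, so at least a third of the edges are cut. In a uniformly random non-backtracking walk with $L$ edges, each edge is uniformly distributed. Hence some path $P$ with $L$ edges has at least $L/3$ cut edges. Let $u$ and $v$ be its ends, so that $d_G(t_u,t_v)\le3L$.

A path in $G'$ from $t_u$ to $t_v$ with $j$ edges gives a $u$--$v$ walk in $G_0$ that uses at most $j$ cut edges and has at most $(j+1)(L^2+1)$ edges. If $j<L/3$, this walk misses an edge of $P$. Together with $P$ it then contains a cycle with at most $L+(L/3+1)(L^2+1)\le L^3$ edges, which is impossible.

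So $j\ge L/3$. Every edge of $G'$ has weight at least $2L$, and therefore $d_{G'}(t_u,t_v)\ge2L^2/3$. This gives $\alpha\ge2L/9>L/5$, a contradiction. Every solution thus has distortion more than $L/5=\Omega(\log\lambda)$.
\end{proof}

\end{document}
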